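\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Si}{\operatorname{Si}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Thermodynamic Analysis of Topological Black Holes in $R^2$ Gravity to All Orders in Thermal Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sum the thermal fluctuation corrections to the entropy of topological AdS black holes in $R^2$ gravity to all orders. For flat, hyperbolic and spherical horizons, we show that the tree-level partition function is the Laplace transform of an explicit positive density of states. We then determine the stability from this density. The exact specific heat is positive at all energies for flat horizons at every coupling, and for hyperbolic horizons whenever the extremal entropy is at least $6$. For spherical horizons at sufficiently large coupling it changes sign exactly once, so the double phase transition of the first-order treatment is absent. The entropy stays finite at the minimum Hawking temperature, where the Gaussian formula fails and the correction becomes $-\frac23\ln S_0$. The divergences of the thermodynamic potentials at small radius also disappear.
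\end{abstract}

\section{Introduction}

Gravity theories quadratic in the curvature are studied for their good ultraviolet behaviour \cite{stelle}. The pure $R^2$ model is special among them because it has neither a ghost nor a built-in length \cite{klt}. Every Einstein metric solves its field equations. It therefore contains AdS black holes with spherical, flat and hyperbolic horizons, and the AdS radius appears as an integration constant \cite{kklr,crvz}.

A black hole carries an entropy $S_0$ proportional to its horizon area \cite{bek,haw}. At fixed temperature its energy fluctuates, so the entropy at fixed energy differs from $S_0$. Das, Majumdar and Bhaduri computed the difference by inverting the Laplace transform that defines the partition function in the Gaussian approximation, and found a logarithm \cite{dmb}. More developed the higher orders as a formal series \cite{more}. Both calculations require a positive specific heat and small fluctuations.

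Corrections of this kind have recently been applied to $f(R)$ black holes \cite{aslam} and to black holes with string clouds \cite{uum}. The latter work also includes an exponential term \cite{cg} with a free coefficient. For topological black holes in $R^2$ gravity, Upadhyay et al.\ \cite{src} used $S=S_0-\alpha\ln S_0$ with $\alpha=1/2$. They reported divergent potentials at small radius and a double phase transition for spherical horizons. These features lie where the correction is as large as the leading term, a difficulty noted for a related model in Ref.~\cite{chen}. No truncation can decide whether they are real.

Inversion beyond the Gaussian order has a history of its own. It was considered for a black hole in a cavity in Ref.~\cite{bwy}. For hyperbolic horizons it gives the holographic entanglement spectrum, which has been expanded in series about its threshold and evaluated numerically \cite{hmsy,br}. A positive outcome is not automatic. Barb\'on and Velasco-Aja showed that in $6,10,\dots$ spacetime dimensions the partition function of the large spherical black hole grows exponentially at complex temperature, which no positive density allows \cite{bv}. To our knowledge, neither positivity nor the number of stability transitions has been established for the curved horizons in four dimensions.

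In this paper we settle positivity for all three horizon geometries and every coupling. We use the resulting density to obtain the entropy and the equations of state without a free parameter. We then prove that the specific heat never changes sign for flat horizons, nor for hyperbolic horizons above an explicit coupling that lies far below the one used in Ref.~\cite{src}. For spherical horizons we prove that it changes sign exactly once at sufficiently large coupling, and we locate the transition. As in Refs.~\cite{dmb,more,src}, the input is the tree-level partition function. Loop determinants of the fields \cite{sen} are a separate correction, which we do not compute.

Section~\ref{sec2} recalls the black holes and puts their partition function in closed form. Section~\ref{sec3} derives the exact entropy, and Section~\ref{sec4} the equations of state. Section~\ref{sec5} treats stability. Section~\ref{sec6} concludes and lists what remains open.

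\section{Topological black holes in $R^2$ gravity}\label{sec2}

The Lagrangian $\sqrt g\,R^2$ admits the solutions
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Sigma_k^2,\qquad f=k-\frac{r_0}{r}+\frac{r^2}{l^2},
\end{equation}
where $k=1,0,-1$ is the curvature of the horizon. In terms of the horizon radius $r_+$, the Euclidean action gives \cite{crvz}
\begin{equation}
T_H=\frac{3r_+^2+kl^2}{4\pi l^2r_+},\qquad S_0=\frac{96\pi a\,r_+^2}{l^2},\qquad
E=\frac{48a}{l^2}\Big(\frac{r_+^3}{l^2}+kr_+\Big)-E_{\rm ext}.
\end{equation}
Here $a>0$ is the coefficient of the action times the area of $d\Sigma_k^2$; Refs.~\cite{crvz,src} set $a=1$. The constant $E_{\rm ext}$ vanishes for $k=0,1$. For $k=-1$ it sets $E=0$ at the extremal radius $l/\sqrt3$.

It is convenient to use the scale-invariant variables
\begin{equation}
y=\frac{\sqrt3\,r_+}{l},\qquad b=\frac{\sqrt3}{2\pi lT_H},\qquad
\eps=\frac{2\pi lE}{\sqrt3},\qquad \nu=\frac{64\pi a}{3},
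\end{equation}
in which
\begin{equation}\label{cl}
b=\frac{2y}{y^2+k},\qquad S_0=\frac32\nu y^2,\qquad \eps=\frac\nu2(y^3+3ky)+\nu\,\delta_{k,-1}.
\end{equation}
We call $\nu$ the coupling. The branch with positive specific heat is $y=(1+w)/b$, where $w=\sqrt{1-kb^2}$. Substituting it in $\ln Z=S_0-b\eps$, we find
\begin{equation}\label{Z}
Z(b)=e^{\nu\varphi_k(b)},\qquad \varphi_k(b)=\frac{1+w^3}{b^2}-\frac{3k}{2}-b\,\delta_{k,-1}.
\end{equation}
The mean and the variance of the energy are
\begin{equation}\label{var}
-\nu\varphi_k'(b)=\eps,\qquad \sigma^2:=\nu\varphi_k''(b)=\frac{3\nu(1+w)^2}{b^4w}.
\end{equation}
For $k=1$ the branch ends at $b=y=1$, the minimum Hawking temperature \cite{hp}. There $\eps=2\nu$, $S_0$ equals $S_c:=3\nu/2$, and $\sigma^2$ diverges. For $k=-1$ the extremal entropy is $S_{\rm ext}=3\nu/2$. We put $S_{\rm ext}=0$ for $k=0$.

\section{Exactly corrected entropy}\label{sec3}

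Following Refs.~\cite{dmb,src}, we define the density of states and the corrected entropy by
\begin{equation}\label{def}
Z(b)=\int e^{-b\eps}\rho(\eps)\,d\eps,\qquad S(\eps)=\ln\rho(\eps).
\end{equation}
The Laplace transform is injective, so any solution of (\ref{def}) is the only one. Below, $*$ denotes convolution in the energy. The letters $c,c'$ denote positive absolute constants, and $\asymp$ means equality up to such constants.

\subsection{The density of states}

Our starting point is the identity
\begin{equation}\label{id}
(1-z)^{3/2}=1-\frac32z+\frac{2z^2}{\pi}\int_0^1\frac{(1-v^2)^{3/2}}{1-zv^2}\,dv,\qquad z\notin[1,\infty).
\end{equation}
It holds because both sides are analytic and the coefficient of $z^{j+2}$ on each is $\frac34(\frac12)_j/(j+2)!$.

For $k=0$ we have $\varphi_0=2/b^2$. For $k=-1$ we write $w^3=b^3(1+b^{-2})^{3/2}$ and use (\ref{id}) with $z=-b^{-2}$. In both cases
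\begin{equation}
\nu\varphi_k(b)=S_{\rm ext}+\nu\int_0^\infty e^{-b\eps}m_k(\eps)\,d\eps,
\end{equation}
where
\begin{equation}\label{m}
m_0=2\eps,\qquad m_{-1}=\frac32+\eps+\frac2\pi\int_0^1(1-v^2)^{3/2}\,\frac{1-\cos v\eps}{v^2}\,dv .
\end{equation}
Both functions are positive for $\eps>0$. On exponentiating, we obtain a ground level $e^{S_{\rm ext}}\delta(\eps)$ and, for $\eps>0$, the density
\begin{equation}\label{rho}
\rho_k(\eps)=e^{S_{\rm ext}}\sum_{j\ge1}\frac{\nu^j}{j!}\,m_k^{*j}(\eps).
\end{equation}
The $m_k$ are entire, and $|m_k^{*j}(\eps)|\le M^j|\eps|^{j-1}/(j-1)!$ on any disc about the origin on which $|m_k|\le M$. Hence the series converges to an entire function. For $k=0,-1$, the entropy always refers to this continuous part. In the flat case it is the elementary series
\begin{equation}\label{rho0}
\rho_0(\eps)=\sum_{j\ge1}\frac{(2\nu)^j\,\eps^{2j-1}}{j!\,(2j-1)!}.
\end{equation}

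For $k=1$ we use (\ref{id}) with $z=b^2$ and $v=1/s$. This gives $\varphi_1=2/b^2-3+\chi$, with
\begin{equation}\label{chi}
\chi(b)=\frac1\pi\int_1^\infty\frac{(s^2-1)^{3/2}}{s^2}\Big[\frac1{s-b}+\frac1{s+b}-\frac2s\Big]ds
=\int_{-\infty}^{\infty}\big(e^{-b\eps}-1+b\eps\big)\,n(\eps)\,d\eps,
\end{equation}
\begin{equation}
n(\eps)=\frac1\pi\int_1^\infty\frac{(s^2-1)^{3/2}}{s^2}\,e^{-s|\eps|}\,ds>0 .
\end{equation}
Equation (\ref{chi}) is of L\'evy--Khintchine form, and it converges for $|\re b|\le1$. Therefore $e^{\nu\chi}$ is, in this strip, the two-sided Laplace transform of a symmetric probability law $\mathcal P$ whose support is unbounded on both sides \cite[Theorems 8.1, 24.7 and 25.17]{sato}. It follows that
\begin{equation}\label{rho1}
\rho_1=e^{-3\nu}\,(\mathcal P+\mathcal P*\rho_0).
\end{equation}

To control this density, let $D_b(\omega)=\varphi_1(b)-\re\varphi_1(b+i\omega)$ for $0<b\le1$. The term $2/b^2$ contributes
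\[
\frac{2(3b^2\omega^2+\omega^4)}{b^2(b^2+\omega^2)^2}.
\]
The fractions $1/(s\mp b)$ in (\ref{chi}) contribute the non-negative amounts $\omega^2/\{(s\mp b)[(s\mp b)^2+\omega^2]\}$. Put $\zeta=1-b+|\omega|$ and keep only the upper sign and the range $\zeta\le s-1\le2\zeta$. There the denominator is at most $30\zeta^3$, and $(s^2-1)^{3/2}/s^2\ge\zeta^{3/2}/\sqrt{1+2\zeta}$. Thus
\begin{equation}\label{D}
D_b(\omega)\ \ge\ \frac{2\omega^2}{b^2(b^2+\omega^2)}+\frac{\omega^2}{30\pi\sqrt{\zeta(1+2\zeta)}} .
\end{equation}
So $Z(b+i\omega)$ decays exponentially in $|\omega|$. Consequently $\rho_1$ is smooth and is given by the inversion integral along any line $\re b\in(0,1]$. It is strictly positive on the real line, because $\rho_0>0$ on $(0,\infty)$ and $\mathcal P$ has weight arbitrarily far to the left.

\medskip\noindent\textbf{Result 1.} \emph{For every $\nu>0$ and $k=0,\pm1$, the partition function (\ref{Z}) is the Laplace transform of a positive measure. It is given by (\ref{rho}) together with the ground level for $k=0,-1$, and by (\ref{rho1}) for $k=1$.}\medskip

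The spherical density extends to negative energies, but with very little weight. Positivity and $Z(1)=e^{-\nu/2}$ give
\begin{equation}\label{count}
\int_{-\infty}^{\eps}\rho_1(s)\,ds\ \le\ e^{\eps-\nu/2}=\exp\Big[S_0+\frac\nu2(y-1)^3\Big],
\end{equation}
where the last form uses (\ref{cl}) for $\eps\ge0$. The total weight below $\eps=0$ is therefore at most $e^{-\nu/2}$.

\subsection{The entropy of spherical black holes}\label{regimes}

We now extract the behaviour of $S=\ln\rho_1$, with error estimates that will also decide stability. We take $\nu\ge1$, drop the subscript $k=1$, and measure the distance from the end of the stable branch by
\begin{equation}
\delta=\eps-2\nu=Lx,\qquad L=(18\nu^2)^{1/3}=2S_c^{2/3}.
\end{equation}
There are three regimes.

\paragraph{Large black holes.}
Let $x>0$, and let $b\in(0,1)$ be the classical value belonging to $\eps$. Put $d=\min(b,1-b)$ and $N=\sigma^2d^2$. By (\ref{var}),
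\[
\sigma^2\asymp\nu b^{-4}(1-b)^{-1/2},\qquad N\asymp\nu b^{-2}(1-b)^{3/2}.
\]
For $b\ge\frac12$, Eq.~(\ref{cl}) gives $\delta\asymp\nu(1-b)^{1/2}$, and so $N\asymp x^3$. For $b\le\frac12$ we have $N\ge c\nu$. Hence
\begin{equation}\label{N}
N\ge c\min(x^3,\nu).
\end{equation}
The function $\tilde\rho(s)=e^{-bs}\rho(s)/Z(b)$ satisfies $\tilde\rho(\eps)=e^{S-S_0}$ and
\begin{equation}\label{four}
\sigma^{j+1}\tilde\rho^{(j)}(\eps)=\frac{\sigma}{2\pi}\int(i\sigma\omega)^j\,
e^{\nu[\varphi(b+i\omega)-\varphi(b)-i\omega\varphi'(b)]}\,d\omega .
\end{equation}
By (\ref{chi}), $\varphi''$ is the Laplace transform of a positive function. Since $|s|\le(2/d)e^{d|s|/2}$, it follows that
\[
|\varphi'''(b+i\omega)|\le\frac2d\Big[\varphi''\Big(b-\frac d2\Big)+\varphi''\Big(b+\frac d2\Big)\Big]\le\frac{c'\varphi''(b)}{d}.
\]
The exponent in (\ref{four}) is thus $-\sigma^2\omega^2/2+O(\sigma^2|\omega|^3/d)$. For $|\omega|\le d$, its real part is at most $-c\sigma^2\omega^2$ by (\ref{D}). Replacing it by $-\sigma^2\omega^2/2$ on this range changes (\ref{four}) by $O(N^{-1/2})$.

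For $|\omega|\ge d$, Eq.~(\ref{D}) gives
\[
\nu D_b\ge cN|\omega|/d\quad(b\ge\tfrac12),\qquad
\nu D_b\ge cN+c\min(\omega^2,|\omega|)\quad(b\le\tfrac12).
\]
In the second case $\sigma\le c'N$. In either case this range contributes $O(e^{-cN})$ when $N\ge1$.

Therefore (\ref{four}) equals $(2\pi)^{-1/2}$, $0$ and $-(2\pi)^{-1/2}$ for $j=0,1,2$, up to $O(N^{-1/2})$. For large $N$, uniformly in $\nu$ and $b$, we obtain
\begin{equation}\label{gauss}
S=S_0-\tfrac12\ln(2\pi\sigma^2)+O(N^{-1/2}),\qquad S''=-\sigma^{-2}\big[1+O(N^{-1/2})\big].
\end{equation}
The first formula is that of Ref.~\cite{dmb}, now with a bound on its error.

\paragraph{The neighbourhood of the minimum temperature.}
Inverting along $\re b=1$, we have
\begin{equation}\label{h}
\rho(\eps)=e^{\eps-\nu/2}h(\delta),\qquad h(\delta)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{\lambda\delta+\nu\Phi(\lambda)}d\lambda,
\end{equation}
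where $\Phi(\lambda)=\varphi(1+\lambda)+\frac12+2\lambda$. For $\re\lambda\ge0$, off the cut $\lambda>0$, the function $y=(1+w)/b$ is bounded and $\Phi'=2-(y^3+3y)/2$. Expanding at $\lambda=0$, we get throughout this region
\begin{equation}\label{Phi}
|\Phi'|\le c'\min(|\lambda|^{1/2},1),\qquad|\Phi|\le c'|\lambda|^{3/2},\qquad|\Phi-(-2\lambda)^{3/2}|\le c'|\lambda|^2 .
\end{equation}
Moreover, (\ref{D}) gives
\begin{equation}\label{axis}
\re\Phi(i\omega)\le-c\min(|\omega|^{3/2},|\omega|).
\end{equation}
Put $\lambda=\mu/L$. Then $\nu\Phi\to\frac23(-\mu)^{3/2}$ as $\nu\to\infty$, and (\ref{axis}) bounds the integrand by $\exp[-c\min(|\mu|^{3/2},|\mu|)]$. By dominated convergence,
\begin{equation}\label{lim}
L\,h(Lx)\ \longrightarrow\ A(x):=\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{\mu x+\frac23(-\mu)^{3/2}}d\mu,
\end{equation}
uniformly in $x$ and together with all derivatives.

The limit is a stable density of index $3/2$, known in combinatorics as the map-Airy law \cite{bfss}. (An Airy scaling of the canonical partition function at the minimum temperature was found for AdS$_5$ in Ref.~\cite{aglw}.) With $\mu=-u^2$, define
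\[
I_j=\frac1{2\pi i}\int_{\infty e^{-i\pi/4}}^{\infty e^{i\pi/4}}u^je^{2u^3/3-xu^2}du,
\]
so that $A=2I_1$, $A'=-2I_3$ and $A''=2I_5$. The shift $u\to u+x/2$ gives
\begin{equation}
A(x)=e^{-x^3/6}\Big[2^{-1/3}x\Ai(2^{-4/3}x^2)-2^{1/3}\Ai'(2^{-4/3}x^2)\Big].
\end{equation}
Integration by parts gives $jI_{j-1}-2xI_{j+1}+2I_{j+2}=0$. The cases $j=0,2,3$ combine into
\begin{equation}\label{ode}
A''+x^2A'+\tfrac52xA=0 .
\end{equation}
We have $A\ge0$ by (\ref{lim}). A zero would be a double zero and would force $A\equiv0$ through (\ref{ode}), so $A>0$. Moving the contour in (\ref{lim}) to the left shows that $A$ decays faster than any exponential as $x\to+\infty$.

\paragraph{Small black holes.}
Let $\delta<0$. By (\ref{axis}) and the bound on $\Phi'$, there is a fixed $\theta_0<\pi/2$ such that
\[
\re\Phi\le-c\min(|\lambda|^{3/2},|\lambda|)\qquad\text{for }\theta_0\le|\arg\lambda|\le\pi/2 .
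\]
We may therefore rotate the contour in (\ref{h}) to the rays $\arg\lambda=\pm\theta_0$, on which $e^{\lambda\delta}$ decays exponentially. Since $\re\Phi\le0$ there, (\ref{Phi}) gives
\[
e^{\nu\Phi}=1+\nu(-2\lambda)^{3/2}+O(\nu|\lambda|^2+\nu^2|\lambda|^3).
\]
The constant term integrates to zero. The second term is evaluated by collapsing the rays onto the cut. For $j=0,1,2$ we obtain, uniformly,
\begin{equation}\label{tail}
h^{(j)}(\delta)=\frac{2^{3/2}\nu\,\Gamma(j+\frac52)}{\pi|\delta|^{j+5/2}}\Big[1+O\big(|\delta|^{-1/2}+|x|^{-3/2}\big)\Big].
\end{equation}
When the error is small, this gives
\begin{equation}\label{convex}
S''=\frac{5}{2\delta^2}\Big[1+O\big(|\delta|^{-1/2}+|x|^{-3/2}\big)\Big].
\end{equation}
The same calculation applies to (\ref{lim}). It shows that $A'>0$ and $(\ln A)''>0$ for all sufficiently negative $x$.

Finally, we evaluate (\ref{gauss}), (\ref{lim}) and (\ref{tail}) at fixed $y$, using $A(0)=(2/3)^{1/3}/\Gamma(\frac13)$ and the identity in (\ref{count}).

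\medskip\noindent\textbf{Result 2.} \emph{For $k=1$ and fixed $y=\sqrt3\,r_+/l>0$, as $\nu\to\infty$,}
\begin{equation}\label{res2}
S=\begin{cases}
S_0-\frac12\ln S_0+O(1),& y>1,\\[3pt]
S_0-\frac23\ln S_0-\ln\big[12^{1/3}\,\Gamma(\tfrac13)\big]+o(1),& y=1,\\[3pt]
S_0-\frac\nu2(1-y)^3-\frac32\ln S_0+O(1),& y<1.
\end{cases}
\end{equation}

The choice $\alpha=1/2$ of Ref.~\cite{src} is thus correct for stable black holes of fixed $r_+/l$. In the other limit, $r_+\to\infty$ at fixed $\nu$, Eq.~(\ref{gauss}) gives $\alpha=1$, in agreement with Ref.~\cite{dmb}. At $y=1$ the Gaussian formula diverges, while the exact entropy is finite and has $\alpha=2/3$.

For $y<1$, no value of $\alpha$ approximates the solution of (\ref{def}), because the deficit is of the same order as $S_0$. The partition function of the large black hole does not encode the area law of the small one.

\section{Exact thermodynamic equations of state}\label{sec4}

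Since $\rho$ reproduces $Z$ exactly, the canonical energy, free energy and specific heat keep their classical values. The corrections belong to the description at fixed energy. There $E$ is the independent variable, $r_+$ labels it through (\ref{cl}), and the temperature is corrected:
\begin{equation}
T=\Big(\frac{\partial S}{\partial E}\Big)_l^{-1}=\frac{\sqrt3}{2\pi l\,S'(\eps)} .
\end{equation}
The Helmholtz free energy follows as
\begin{equation}
F=E-TS=\frac{\sqrt3}{2\pi l}\Big(\eps-\frac{S}{S'}\Big).
\end{equation}
For the volume we take $V=l^3$, as in Ref.~\cite{crvz}. The entropy depends on $E$ and $V$ only through $EV^{1/3}$. The pressure, enthalpy and Gibbs free energy are therefore
\begin{equation}
P=T\Big(\frac{\partial S}{\partial V}\Big)_E=\frac{E}{3V},\qquad H=\frac43E,\qquad
G=\frac{\sqrt3}{2\pi l}\Big(\frac43\eps-\frac{S}{S'}\Big).
\end{equation}
The radiation-like equation of state found classically in Ref.~\cite{crvz} thus survives to all orders.

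We can now examine the limit $\eps\to0^+$. For $k=0$, Eq.~(\ref{rho0}) gives $\rho\simeq2\nu\eps$, and $T$, $F$, $H$ and $G$ all tend to zero. For $k=-1$, the first two terms of (\ref{rho}) give
\begin{equation}
S(0^+)=S_{\rm ext}+\ln S_{\rm ext},\qquad S'(0^+)=\frac23+\frac{3\nu}4 .
\end{equation}
For $k=1$, the entropy is smooth at $\eps=0$, and (\ref{tail}) gives $S'(0)=1+O(1/\nu)$ at large coupling. In each case the potentials remain finite. The divergent internal energy of Ref.~\cite{src} arises from integrating the uncorrected $T_H$ against $d\ln S_0$ down to $r_+=0$.

\section{Stability}\label{sec5}

Local stability is decided by the sign of
\begin{equation}
C_v=\frac{dE}{dT}=-\frac{S'(\eps)^2}{S''(\eps)} .
\end{equation}
A transition is a change of this sign, so we must count the inflection points of $\ln\rho$.

For comparison, the first-order prescription gives
\[
T_H\frac{dS}{dT_H}=2(S_0-\alpha)\,\frac{y^2+k}{y^2-k}.
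\]
The expression plotted in Ref.~\cite{src} has the same sign. Its additional transition is therefore the point $S_0=\alpha$, which is present for $k=0$ as well as for $k=1$.

\subsection{Flat horizons}

We show that $\rho_0'^{\,2}-\rho_0\rho_0''$ has non-negative Taylor coefficients; see Ref.~\cite{kk} for this approach to log-concavity. Inserting (\ref{rho0}) and symmetrising the double sum, we have
\begin{equation}
\rho_0'^{\,2}-\rho_0\rho_0''=\sum_{n\ge2}\frac{(2\nu)^n\eps^{2n-4}}{2\,n!\,(2n-2)!}\sum_{j=1}^{n-1}\binom nj t_j,
\end{equation}
where
\[
t_j=\binom{2n-2}{2j-1}\big[2n-2-4(2j-n)^2\big].
\]
The term $n=2$ is positive. For $n\ge3$, put $J=2n-2$. The sum of $\binom Ji[J-(2i-J)^2]$ over all $i$ vanishes, by the formula for the binomial variance. The alternating sum also vanishes, because the bracket has degree $2<J$. So the sum over odd $i$ vanishes, and this sum is $\sum_jt_j$.

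Now $t_j$ is positive for small $|2j-n|$ and negative for large $|2j-n|$, while $\binom nj$ decreases with $|2j-n|$. Hence $\sum_j\binom njt_j\ge0$. Also $\rho_0'>0$, by (\ref{rho0}).

\medskip\noindent\textbf{Result 3.} \emph{For $k=0$ and every $\nu>0$, we have $T>0$ and $C_v>0$ at all $\eps>0$.}

\subsection{Hyperbolic horizons}

Here $m_{-1}$ has an oscillating part, and we use an integral equation in place of the Taylor series. Yamazato and Hansen gave criteria for an infinitely divisible law to be log-concave \cite{yam,han}. These do not apply directly, because the ground level spoils log-concavity of the full measure. We adapt Hansen's inductive argument to the function $\eps\rho$ and keep a boundary term, which removes the factor $\eps$.

\medskip\noindent\textbf{Lemma.} \emph{Let $p>1$, and let $K,g$ be smooth on $[0,\infty)$ with $K>0$, $K(0)=p$, $(\ln K)''<0$ and $g(0)>0$. If $B=\eps^{p-1}g$ satisfies $\eps B=K*B$, then $g>0$ and $(\ln g)''<0$ on $[0,\infty)$.}\medskip

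\noindent\emph{Proof.} At a first zero of $g$ we would have $K*B>0$, so $g>0$. The equation can be written as
\[
g(\eps)=\int_0^1(1-\theta)^{p-1}K(\theta\eps)\,g\big((1-\theta)\eps\big)\,d\theta .
\]
Differentiating at $\eps=0$ gives $g'/g=K'/p$ and $g''/g=(K''+K'^2)/[p(p+1)]$. Thus
\[
(\ln g)''(0)=\frac{KK''-K'^2}{p^2(p+1)}\bigg|_{\eps=0}<0 .
\]
Suppose that $(\ln g)''$ has a first zero $\eps>0$. Then $B'/B$ is strictly decreasing on $(0,\eps)$. Let $Y=K*B=\eps^pg$. Since $B(0)=0$,
\[
Y'=K*B'=pB+K'*B,\qquad Y''=pB'+K'*B'.
\]
Using also $Y'B-YB'=B^2$, we find
\begin{equation}\label{key}
Y'^2-YY''=pB^2+\big[(K*B')(K'*B)-(K*B)(K'*B')\big].
\end{equation}
Take the positive weight $K(s)B(\eps-s)\,ds$ on $(0,\eps)$. Up to a positive factor, the bracket is minus the covariance of $(K'/K)(s)$ and $(B'/B)(\eps-s)$ under this weight. The first function strictly decreases with $s$ and the second strictly increases, so the bracket is positive. Hence $(\ln Y)''<-p/\eps^2$. This says $(\ln g)''(\eps)<0$, a contradiction. $\square$\medskip

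We apply the lemma with $p=2$ and $g=\rho_{-1}$. Let $q=\eps m_{-1}$, and let a hat denote the Laplace transform. By (\ref{cl}) and (\ref{var}),
\[
\hat q=-\varphi_{-1}'=\tfrac12(y-1)^2(y+2).
\]
The function $B=\eps\rho_{-1}$ has $\hat B=-Z'=\nu\hat qZ$. Differentiating once more gives $\eps B=K*B$, with
\begin{equation}
K=\kappa+\nu q,\qquad \hat\kappa=-\hat q'/\hat q .
\end{equation}
It remains to prove that $K$ is positive and strictly log-concave.

We begin with $\kappa$. Since $w^2=1+b^2$,
\[
\frac{dy}{db}=-\frac y{bw},\qquad\frac y{y-1}=\frac{1+b+w}2,\qquad\frac y{y+2}=\frac{2-b+2w}{4+3b}.
\]
These give
\begin{equation}
b\hat\kappa=\frac{\Pi(b)}{w}+1+\frac2{4+3b},\qquad\Pi(b)=\frac{3(b^2+2b+2)}{4+3b}.
\end{equation}
Continue $w$ as $b\sqrt{1+b^{-2}}$. The poles at $b=-4/3$, where $w=-5/3$, then cancel. So $b\hat\kappa$ is analytic off the segment $[-i,i]$, and it equals $2+4/(3b)+O(b^{-2})$ at infinity. Hence $\kappa$ is entire, with $\kappa(0)=2$ and $\kappa'(0)=4/3$. Shrinking the inversion contour onto the segment, we get
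\[
\kappa'(\eps)=\frac1\pi\int_{-1}^1\frac{\Pi(iv)\,e^{iv\eps}}{\sqrt{1-v^2}}\,dv,\qquad
|\Pi(iv)|^2=\frac{9(4+v^4)}{16+9v^2}\le\frac94 .
\]
It follows that $|\kappa''|\le3/\pi<1$.

Next we treat $q$. We have $q(0)=0$ and $q'(0)=3/2$. Differentiating (\ref{m}) and integrating by parts,
\begin{equation}
q''=2+\frac2\pi\int_0^1(2+v^2)\sqrt{1-v^2}\,\frac{\sin v\eps}{v}\,dv
=2+\frac2\pi\int_0^1\frac{3v^3\Si(v\eps)}{\sqrt{1-v^2}}\,dv .
\end{equation}
For $s\ge0$ the sine integral obeys $\frac{17}{18}\min(s,1)\le\Si(s)\le\Si(\pi)<1.852$. The integrals of $3v^3/\sqrt{1-v^2}$ and $3v^4/\sqrt{1-v^2}$ over $[0,1]$ are $2$ and $9\pi/16$. Using $\min(v\eps,1)\ge v\min(\eps,1)$, we obtain
\begin{equation}
2+\min(\eps,1)\le q''\le4.36 .
\end{equation}

Now let $\nu\ge4$. With $\gamma=1$, we have shown that
\begin{equation}\label{Kb}
\nu\,[2+\min(\eps,1)]-\gamma\le K''\le M:=4.36\nu+\gamma .
\end{equation}
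Also $K(0)=p=2$ and $K_1:=K'(0)=\frac32\nu+\frac43$, so $K$ and $K'$ are positive. Put $Q=K'^2-MK$, which is a lower bound for $K'^2-KK''$. Its derivative is $Q'=(2K''-M)K'$. By (\ref{Kb}),
\[
2K''-M\ge2\nu\,[\min(\eps,1)-\eps_1],\qquad\eps_1:=0.18+1.5\gamma/\nu<1 .
\]
Thus $Q$ can decrease only on $[0,\eps_1]$, where $K'\le K_1+M\eps$. Integrating, we get for all $\eps\ge0$
\begin{equation}\label{Q}
Q\ \ge\ K_1^2-pM-\nu\eps_1^2K_1-\tfrac13\nu M\eps_1^3 .
\end{equation}
After division by $\nu^2$, the first two terms equal $\frac94-4.72/\nu-\frac29/\nu^2$, which increases with $\nu$. The two subtracted terms decrease with $\nu$. It therefore suffices to take $\nu=4$, where
\[
Q/\nu^2\ge1.056-0.565-0.263>0 .
\]
The lemma applies and gives $S''<0$.

Finally, $m_{-1}$ is increasing, since
\[
m_{-1}'=1+\frac6\pi\int_0^1v\sqrt{1-v^2}\,\Si(v\eps)\,dv>0 .
\]
So is each of its convolution powers, and hence $S'>0$.

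\medskip\noindent\textbf{Result 4.} \emph{For $k=-1$ and $\nu\ge4$, that is $S_{\rm ext}\ge6$, we have $T>0$ and $C_v>0$ at all $\eps>0$.}\medskip

This covers the normalisation of Ref.~\cite{src}, where $S_{\rm ext}=32\pi$.

The conclusion also survives a power-law prefactor. If $Z$ is replaced by $b^{-p}Z$ with $p>1$, the new density is $B=\eps^{p-1}g$ with $g$ entire and $g(0)>0$. It satisfies $\eps B=K*B$ with $K=p+\nu q$. Then (\ref{Kb}) and (\ref{Q}) hold with $\gamma=0$ and $K_1=3\nu/2$, and give $Q/\nu^2\ge2.19-4.36p/\nu$. Hence $\ln B$ is strictly concave for $\nu\ge2p$. The value $p=3/2$ is the power carried by the Schwarzian one-loop factor near extremality \cite{sw,it}.

\subsection{Spherical horizons}

We first count the inflection points of $\ln A$. Let $U=A'/A$ and $W=U'$. Equation (\ref{ode}) gives
\begin{equation}
W=-U^2-x^2U-\tfrac52x,\qquad W'=-(2U+x^2)W-2xU-\tfrac52 .
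\end{equation}
It also gives $(e^{x^3/3}A')'=-\frac52xe^{x^3/3}A$, which is positive for $x<0$. Since $A'>0$ near $-\infty$, we have $U>0$ on $(-\infty,0]$. In particular $W(0)=-U(0)^2<0$.

At a zero of $W$ with $x>0$, we have $xU+\frac52=-U^2/x\le0$, and so $W'\ge\frac52$. Beyond such a zero $W$ would stay positive and $\ln A$ would be convex. This contradicts the decay of $A$ faster than any exponential. Hence $W<0$ on $[0,\infty)$.

At a zero of $W$ with $x<0$, the positive number $v=|x|U$ satisfies
\[
v+\frac{v^2}{|x|^3}=\frac52,\qquad W'=2v-\frac52 .
\]
The solution $v$ increases with $|x|$, and it equals $5/4$ at $|x|=x_0:=(5/4)^{1/3}$. At such a zero, therefore, $W'>0$ if $x<-x_0$ and $W'<0$ if $x>-x_0$. If $x=-x_0$, then $W'=0$ and $W''=-2U<0$.

Now $W$ is positive near $-\infty$ and negative at $0$, so it has a first zero $x_*$. Only the case $-x_0<x_*<0$ is compatible with $W>0$ to the left of $x_*$, and then $W'(x_*)<0$. The next zero in $(x_*,0)$ would need $W'\ge0$, which is impossible. Thus $(\ln A)''$ has exactly one zero, and it is simple.

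We can now assemble the three regimes of Section~\ref{regimes}. Fix $X>x_0$ large enough. For all sufficiently large $\nu$, Eqs.~(\ref{N}) and (\ref{gauss}) give $S''<0$ on $x\ge X$, and Eq.~(\ref{convex}) gives $S''>0$ on $x\le-X$. On $[-X,X]$, Eq.~(\ref{lim}) shows that $L^2S''$ converges to $W$ together with its $x$-derivative. So $S''$ has exactly one zero there, and this zero tends to $x_*$.

It remains to check the sign of the temperature. By (\ref{tail}), $S'$ starts from $1$ at $\eps=-\infty$. It increases up to the inflection point and decreases afterwards. If it reached zero, $\rho$ would decay exponentially and $Z(b)$ would stay bounded as $b\to0$, contrary to (\ref{Z}). Hence $S'>0$ everywhere.

\medskip\noindent\textbf{Result 5.} \emph{There is a constant $\nu_0$ such that, for $k=1$ and $\nu\ge\nu_0$, the temperature is positive at all energies and $C_v$ changes sign exactly once. It is negative below, and positive above, an energy $\eps_*$ with}
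\begin{equation}
\frac{\eps_*}{2\nu}=1+\frac32\,\frac{x_*+o(1)}{S_c^{1/3}}\quad(\nu\to\infty),\qquad-\Big(\frac54\Big)^{1/3}<x_*<0 .
\end{equation}

Fluctuations thus move the classical transition to a slightly lower energy, by a relative amount of order $S_c^{-1/3}$. They do not create a second transition.

Some lower bound on the coupling is necessary. As $\nu\to0$, we have $\nu\varphi_1(\frac12+i\xi/\nu)\to-|\xi|$, and (\ref{D}) provides a dominating function. So $\nu\rho_1(\nu s)$ tends, with its derivatives, to $1/[\pi(1+s^2)]$. The logarithm of this function is convex, then concave, then convex. Further out, $S$ cannot stay convex. If it did, $\rho_1$ would either be bounded or grow exponentially, and $Z(b)$ would be $O(1/b)$ or infinite for small $b$. For small enough $\nu$ there are therefore at least three inflection points.

We have not computed $\nu_0$, so Result 5 is not verified at the particular value $\nu=64\pi/3$ of Ref.~\cite{src}. The stable phase of very small black holes reported there can nevertheless be tested at that value. It occupies $S_0<\frac12$, that is $y<(64\pi)^{-1/2}<0.071$. By (\ref{count}), the total number of states up to this energy is less than $e^{-26}$. The exact density does not contain even one state for that phase.

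\section{Conclusion}\label{sec6}

We have solved exactly the inversion problem that underlies the logarithmic entropy correction for topological black holes in $R^2$ gravity. For each horizon geometry the density of states is positive and has an explicit convergent representation. The same formulas hold for four-dimensional Einstein gravity with a negative cosmological constant, with $\nu$ fixed by $S_0=3\nu y^2/2$.

The exact entropy has no adjustable coefficient. For spherical horizons it reproduces the known logarithm on the stable branch and replaces it by $-\frac23\ln S_0$ at the minimum Hawking temperature. The potentials derived from it remain finite at small radius, and $P=E/3V$ is uncorrected.

The number of stability transitions is zero for flat horizons, zero for hyperbolic horizons with $\nu\ge4$, and one for spherical horizons with $\nu\ge\nu_0$. In these ranges the exact count equals the classical one, and the additional transition at $S_0=\alpha$ is a product of the truncation.

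Two questions remain open within this framework: the value of $\nu_0$, and the stability of hyperbolic black holes with $\nu<4$. Our statements concern the tree-level black hole saddle. For $k=1$ below the Hawking--Page energy, the full path integral also involves other configurations \cite{hp,bv}. Including them, together with the one-loop determinants, is the natural next step.

\end{document}
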